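\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\frg}{\mathfrak g}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\sub}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Orbits of parabolic subgroups on arbitrary nilpotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 14L30, 20G15, 16G20}

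\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of $\GL_n(k)$, with $k$ algebraically
closed, and let $\frn$ be a $P$-stable ideal in the Lie algebra of the
unipotent radical of $P$. We classify the pairs $(P,\frn)$ for which $P$
has finitely many orbits on $\frn$. There is no restriction on the
ideal, the block sizes of $P$, or the characteristic. The number of
orbits is finite precisely when the pair avoids sixteen explicit
configurations and their reverses. For a Borel subgroup only two of
these are needed. The proof passes from an element of $\frn$ to its
leading term in a grading with five degrees, and then uses
representations of partially ordered sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a parabolic subgroup of $\GL_n(k)$, where $k$ is an
algebraically closed field, and write $\frp_u$ for the Lie algebra of
its unipotent radical. Whether $P$ has finitely many orbits on a
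$P$-stable ideal $\frn\sub\frp_u$ has been decided for several families
of ideals. Abelian ideals always give finitely many orbits, by a theorem
of R\"ohrle \cite{Ro}. The case $\frn=\frp_u$ was settled by Hille and
R\"ohrle \cite{HR}, and the terms of the descending central series of
$\frp_u$ by Br\"ustle and Hille \cite{BH}.

The closest earlier work concerns $\frn=\frq_u$ for a parabolic subgroup
$Q\supseteq P$. There one fixes the way in which the blocks of $P$ are
grouped into blocks of $Q$, and asks for finiteness for \emph{all} block
sizes at once. Hille and Vossieck \cite{HV} determined these groupings
with the help of computer calculations. Goodwin, Hille and R\"ohrle
\cite[Thm.~1.1]{GHR} treated the case where $Q$ has three blocks by
Auslander--Reiten theory. They point out that a classification for
individual block sizes is much harder, and suggest that it is out of
reach even for three blocks \cite[Rem.~1.2(iii)]{GHR}.

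Theorem \ref{T:main} below gives the classification for individual block
sizes and for every ideal.

\smallskip

Let $\bd=(d_1,\dots,d_t)\in\Z_{\ge1}^t$. Divide the standard basis of
$V=k^n$ into consecutive blocks, so that $V=V_1\oplus\dots\oplus V_t$
with $\dim V_i=d_i$. Let $P=P(\bd)$ be the stabilizer of the flag $F$
given by $F_i=V_1\oplus\dots\oplus V_i$. A \emph{staircase} is a
relation $\prec$ on $\{1,\dots,t\}$ such that $i\prec j$ implies $i<j$,
and $i'\le i\prec j\le j'$ implies $i'\prec j'$. The $P$-stable
subspaces of $\frp_u$ are exactly the ideals
\[
\frn=\bigoplus_{i\prec j}\Hom(V_j,V_i)
\]
attached to staircases. We call $(\bd,\prec)$ a \emph{configuration},
and call it \emph{finite} or \emph{infinite} according to the number of
$P$-orbits in $\frn$.

The \emph{reverse} of a configuration is obtained by reflecting matrices
in the antidiagonal. This does not change the number of orbits. We say
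that $(\bd,\prec)$ \emph{contains} $(\bd',\prec')$ if there is a
strictly increasing map $\iota$ between the index sets such that
\[
d'_i\le d_{\iota(i)}\quad\text{and}\quad
i\prec' j\ \Longrightarrow\ \iota(i)\prec\iota(j)
\qquad\text{for all } i,j.
\]
When we write down a configuration, a bar between $d_i$ and $d_{i+1}$
stands for $i\prec i+1$. The staircase is the smallest one that includes
the bars and any further relations listed. In particular, if there are
only bars, then $\frn=\frq_u$ and the bars separate the blocks of $Q$.

Our main result is the following.

\begin{thm}\label{T:main}
Let $k$ be algebraically closed, of any characteristic.
\begin{enumerate}
\item The configurations in Table \ref{Tab} are infinite.
\item A configuration that contains neither a configuration in Table
\ref{Tab} nor the reverse of one is finite.
\item Every other configuration is infinite.
\end{enumerate}
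\end{thm}

\begin{table}[hbt]
\renewcommand{\arraystretch}{1.15}\small
\begin{tabular}{|r|l|l|l|c|}
\hline
No. & $\bd$ & further relations & degrees & $\dim P_0$\\
\hline\hline
1 & $(1,1\mid1,1,1\mid1,1)$ & & $0,0,1,1,1,2,2$ & 12\\ \hline
2 & $(1,1,1\mid1,1,1,1\mid2)$ & & $0,0,0,1,1,1,1,22$ & 20\\ \hline
3 & $(1,1,1\mid2,2\mid1,1,1)$ & & $0,0,0,11,11,2,2,2$ & 24\\ \hline
4 & $(1,1,1,1,1\mid2,2,2\mid3)$ & & $0,0,0,0,0,11,11,11,222$ & 48\\ \hline
5 & $(1,1,1,1,1\mid3,3\mid2,2)$ & & $0,0,0,0,0,111,111,22,22$ & 54\\ \hline
6 & $(2,2\mid1,1,1,1,1,1\mid3)$ & & $00,00,1,1,1,1,1,1,222$ & 42\\
\hline\hline
7 & $(1\mid1,1\mid1,1\mid1)$ & & $0,1,1,2,2,3$ & 8\\ \hline
8 & $(2\mid2\mid1,1,1,1\mid2)$ & & $01,11,2,2,2,2,33$ & 22\\ \hline
9 & $(2\mid2\mid2,2\mid1,1,1)$ & & $01,11,22,22,3,3,3$ & 26\\ \hline
10 & $(2\mid2\mid2,2\mid2\mid2)$ & & $01,11,22,22,33,34$ & 28\\ \hline
11 & $(2,2\mid3\mid2,2,2\mid3)$ & & $01,01,111,22,22,22,333$ & 54\\
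\hline\hline
12 & $(2,1,1,2\mid2,2,2\mid3)$ & $1\prec4$ & $01,1,1,11,22,22,22,333$ & 50\\ \hline
13 & $(1,2,1,2\mid2,2,2\mid3)$ & $2\prec4$ & $1,01,1,11,22,22,22,333$ & 50\\ \hline
14 & $(2,1,1,2\mid3,3\mid2,2)$ & $1\prec4$ & $01,1,1,11,222,222,33,33$ & 56\\ \hline
15 & $(1,1,1,1\mid2,2,1,1,2)$ & $6\prec8$, $7\prec9$ & $0,0,0,0,11,11,1,2,22$ & 34\\ \hline
16 & $(2,1,2\mid2,2,1,1,2)$ & $1\prec3$, $5\prec7$, $6\prec8$ & $01,1,11,22,22,2,3,33$ & 36\\ \hline
\end{tabular}
\bigskip
\caption{The forbidden configurations. The last two columns are
explained in the proof of (1).}\label{Tab}
\end{table}

\begin{cor}\label{C}
Only the following entries of Table \ref{Tab}, with their reverses, need
to be tested.
\begin{enumerate}
\item Nos.\ 1--11, if $\frn=\frq_u$ for a parabolic subgroup
$Q\supseteq P$.
\item Nos.\ 1--6, if in addition $Q$ has three blocks.
\item Nos.\ 1 and 7, if $P$ is a Borel subgroup and $\frn$ is arbitrary.
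\end{enumerate}
\end{cor}

\begin{rems}
(i). Up to reversal, Nos.\ 1--6 form \cite[Table~1]{GHR}. So Corollary
\ref{C}(2) solves the problem raised in \cite[Rem.~1.2(iii)]{GHR}.

(ii). Corollary \ref{C}(3) has a short form in terms of matrix units.
The upper triangular group has infinitely many orbits on $\frn$ if and
only if $e_{2,i},e_{i+2,n-1}\in\frn$ for some $i$, or
$e_{1,i},e_{i+1,j},e_{j+1,n}\in\frn$ for some $i,j$.

(iii). The theorem shows that finiteness does not depend on $k$, and
that every infinite configuration contains an infinite one with
$t\le9$ and $n\le16$.
\end{rems}

The proof occupies Section \ref{S:proof}. Part (1) is a graded version
of the dimension count in \cite{GHR}, and (3) follows from the
Krull--Schmidt theorem. For (2) we attach to $x\in\frn$ a leading term,
which is described by three flags in one vector space. We show that
there are finitely many leading terms up to conjugacy, and finitely many
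orbits with a given leading term.

Unconstrained triples of flags were studied by Magyar, Weyman and
Zelevinsky \cite{MWZ}, who decide finiteness by testing a quadratic form
on all smaller dimension vectors. Our flags satisfy prescribed
inclusions. In the appendix we derive the criterion needed for them from
a theorem of Drozd and Kubichka \cite{DK}, using a form of the
Nazarova--Roiter differentiation of posets \cite{NR}.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We often use two elementary facts. First, any two flags in a vector
space have a common adapted basis. Likewise, a linear map between two
spaces with flags is a partial permutation matrix in suitable adapted
bases, so such maps form finitely many orbits. Second, a surjection of
finite-dimensional algebras is surjective on units.

A \emph{grading} $V=\bigoplus_sV^s$ is always one in which the standard
basis vectors are homogeneous. Let $\frg_s\sub\End(V)$ be the space of
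maps that lower degrees by $s$. Put $\frp_s=\frp\cap\frg_s$,
$\frn_s=\frn\cap\frg_s$ and $P_0=P\cap\frg_0$, where $\frp$ is the Lie
algebra of $P$.

\subsection*{Proof of (1)}
The fourth column of Table \ref{Tab} defines a grading: its $i$th word
lists the degrees of the basis vectors of $V_i$, one digit for each.
Counting matrix entries gives $\dim P_0=\dim\frn_1$ in every row, with
the value shown. Since scalars act trivially, $P_0$ has no dense orbit
on $\frn_1$, and so has infinitely many orbits.

We now apply Richardson's tangent space argument \cite{Ri}. Let $Z$ be
an irreducible component of the intersection of a $P$-orbit with
$\frn_1$, and let $x\in Z$. The centralizer of $x$ in $P$ is open in its
centralizer in $\frp$, so $T_x(P\cdot x)=[\frp,x]$. Hence
\[
T_xZ\sub[\frp,x]\cap\frg_1=[\frp_0,x]\sub T_x(P_0\cdot x).
\]
Thus every $P_0$-orbit in $Z$ is open, and $Z$ is a single orbit. Each
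$P$-orbit therefore meets $\frn_1$ in finitely many $P_0$-orbits. This
proves (1).

\subsection*{Proof of (2)}
We first state the result that is proved in the appendix. A
\emph{three-term problem} consists of three spaces $U^{-1},U^0,U^1$ with
flags, whose steps are denoted by $g$, $f$, $h$ respectively, and of
relations $g\prec f$ and $f\prec h$. The relations must persist when the
left member is decreased or the right member is increased. The product
of the three flag stabilizers acts on the pairs of maps
$U^1\to U^0\to U^{-1}$ whose nonzero blocks lie at related pairs of
steps.

The gradings of Nos.\ 1--6 and 15 have three degrees, so these entries
and their reverses define three-term problems. We say that one of them
\emph{occurs} in a given problem if we can select steps in the three
spaces that have at least the listed dimensions and exactly the listed
relations.

\begin{prop}\label{P:three}
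If a three-term problem has infinitely many orbits, then one of Nos.\
1--6 and 15, or the reverse of one, occurs in it.
\end{prop}

Now let $(\bd,\prec)$ be as in (2), with $\frn\ne0$. Define
\[
\alpha=\min\{j\mid1\prec j\},\qquad \omega=\max\{i\mid i\prec t\}.
\]
Every $x\in\frn$ satisfies $xF_{\alpha-1}=0$ and $xV\sub F_\omega$. If
$\alpha>\omega$, then $\frn\sub\Hom(V/F_\omega,F_\omega)$ and there are
finitely many orbits. So let $\alpha\le\omega$, and put
\[
a=\#\{i\mid i\prec\alpha\},\qquad c=\#\{j\mid\omega\prec j\}.
\]
Passing to the reverse if necessary, we assume that $a\ge c$. We have
$\alpha+1\not\prec\omega-1$, since otherwise the indices
$1\mid\alpha,\alpha+1\mid\omega-1,\omega\mid t$ would give No.~7.
Therefore
\begin{equation}\label{e:hook}
xF_{\omega-1}\sub F_\alpha\qquad\text{for all }x\in\frn.
\end{equation}

The $P$-orbits are the isomorphism classes of triples $(V,F,x)$. Call
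such a triple \emph{reduced} if $\ker x\sub F_\omega$ and
$F_{\alpha-1}\sub xF_\omega$.

\begin{lem}\label{L:split}
A triple that is not reduced has a direct summand of dimension $1$ or
$2$.
\end{lem}

\begin{proof}
We exhibit an idempotent of rank $1$ or $2$ in $\frp$ that commutes with
$x$. Suppose that $xv=0$, where $v\in F_j\setminus F_{j-1}$ and
$j>\omega$. Take a functional $\phi$ with $\phi(F_{j-1})=0$ and
$\phi(v)=1$, and use $u\mapsto\phi(u)v$.

Otherwise there is a least $i<\alpha$ with $F_i\not\sub xF_\omega$. Pick
$w\in F_i\setminus xF_\omega$. If $w\notin xV$, take $\phi$ with
$\phi(xV)=0$ and $\phi(w)=1$, and use $u\mapsto\phi(u)w$. If $w\in xV$,
write $w=xv$ with $v\in F_j$ and $j$ minimal. Then $j>\omega$ and
$v\notin xV$, so there is $\phi$ with $\phi(xF_{j-1})=0$, $\phi(w)=1$
and $\phi(v)=0$. This functional vanishes on $F_{i-1}$ and on $x^2V$.
The map $u\mapsto\phi(u)w+\phi(xu)v$ is the required idempotent.
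\end{proof}

There are finitely many classes of triples of dimension at most $2$. So
it suffices to prove finiteness for reduced triples with
$\dim V_i\le d_i$ for all $i$. We keep the notation $V$, $P$, $\frn$ for
these smaller dimensions, while $\bd,\prec,\alpha,\omega,a,c$ remain
unchanged.

\begin{lem}\label{L:grading}
Let $(V,F,x)$ be reduced. After conjugating $x$ by $P$, there is a
grading $V=V^{-2}\oplus\dots\oplus V^2$ such that
$x\in y+\frg_2+\frg_3+\frg_4$ with $y\in\frn_1$, and the following hold.
\begin{enumerate}
\item[(a)] We have $V^{-2}\sub F_a$, $V^{-1}\sub F_\alpha$, and
\[
V^0\sub\bigoplus_{\alpha\le j\le\omega}V_j,\qquad
V^1\sub\bigoplus_{j\ge\omega}V_j,\qquad
V^2\sub\bigoplus_{\omega\prec j}V_j.
\]
\item[(b)] The map $y$ is injective on $V^2$ and on $V^1$, and
$yV^0=V^{-1}$, $yV^{-1}=V^{-2}$.
\item[(c)] If $v\in V^1\cap F_\omega$ and $yv\in F_\alpha$, then $v=0$.
\end{enumerate}
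\end{lem}

\begin{proof}
The space $W_0=F_\omega\cap x^{-1}F_\alpha$ is $x$-stable. For $s=1,2$
put $W_{-s}=x^sW_0$ and $W_s=x^{-s}W_0$. By reducedness and
\eqref{e:hook},
\[
F_{\alpha-1}\sub W_{-1}\sub F_\alpha,\qquad
F_{\omega-1}+\ker x\sub W_0\sub F_\omega.
\]
It follows that $W_{-2}\sub F_a\sub\ker x$. It also follows that
$F_j\sub W_1$ whenever $\omega\not\prec j$. In particular
$F_\omega\sub W_1$, so $W_2=V$.

Conjugate so that the standard basis is adapted to $W$ as well as to
$F$, and take the grading that splits $W$. The inclusions above give
(a). Part (b) follows from the definition of $W$ and from
$x^{-1}W_{-1}=W_0+\ker x=W_0$. For $v$ as in (c) we have
$xv\in F_\alpha+W_{-1}=F_\alpha$, so $v\in W_0\cap V^1=0$.
\end{proof}

Only finitely many gradings arise. We fix one that satisfies (a).

\begin{lem}\label{L:leading}
The elements $y\in\frn_1$ that satisfy {\rm(b)} form finitely many
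$P_0$-orbits.
\end{lem}

\begin{proof}
The outer maps $V^2\to V^1$ and $V^{-1}\to V^{-2}$ fall into finitely
many orbits, so we may fix them. Refine the flag $F$ on $V^{-1}$ by the
preimages of the spaces $F_i\cap V^{-2}$, $0\le i\le a$. These preimages
contain $F_{\alpha-1}\cap V^{-1}$, so we do obtain a flag. Label its
steps, in order, by the words
\[
(1),\dots,(\alpha-1),(\alpha),(\alpha,1),\dots,(\alpha,a).
\]
Dually, refine $F$ on $V^1$ by the images of the spaces $F_j\cap V^2$,
and label the steps by
\[
(\omega,t-c+1),\dots,(\omega,t),(\omega),(\omega+1),\dots,(t).
\]
The steps of $V^0$ are labelled $(\alpha),\dots,(\omega)$. For each $i$,
the steps whose labels involve the letter $i$ have total dimension
$\dim V_i\le d_i$.

The two middle maps form a three-term problem, in which two steps are
related when their first letters are. By (b), automorphisms of the three
spaces that preserve these flags extend to elements of $P_0$ fixing the
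outer maps. By Proposition \ref{P:three}, it is enough to show that an
occurrence of one of Nos.\ 1--6 and 15 forces $(\bd,\prec)$ to contain
an entry of Table \ref{Tab} or its reverse. The argument is symmetric in
$V^{-1}$ and $V^1$, so it also covers reversed occurrences.

Suppose that $m$ steps are selected in $V^{-1}$, each of dimension at
least $e$, and that their labels involve $m'$ distinct letters. Each of
these letters $i$ satisfies $d_i\ge e$, and $i\prec f$ for all selected
steps $f$ of $V^0$. If $m'\ge m$, then $m$ of the letters realize the
listed dimensions $(e,\dots,e)$.

Suppose that $m'<m$. Then $\alpha$ is one of the letters. Any other
letter $i$ appears only in $(i)$ and $(\alpha,i)$. So at least $m-m'$ of
the other $m'-1$ letters appear twice, and these satisfy $i\prec\alpha$
and $d_i\ge2$. Also $d_\alpha\ge m-m'+1$. Thus $3\le m\le5$, the listed
dimensions are all $1$, and the letters realize one of the following in
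their place:
\[
\begin{array}{ll}
m=3:&(2\mid2);\\
m=4:&(2,1,2)\text{ with }1\prec3,\quad(1,2\mid2);\\
m=5:&(2,2\mid3),\quad(2,1,1,2)\text{ with }1\prec4,\quad
(1,2,1,2)\text{ with }2\prec4,\quad(1,1,2\mid2).
\end{array}
\]
For Nos.\ 1--6 the same applies, reversed, to $V^1$. No replacement is
possible in Nos.\ 1 and 6. Replacements turn No.~2 into No.~8, and No.~3
into No.~9, its reverse, or No.~10. They turn No.~4 into No.~11, 12 or
13, or into $(1,1,2\mid2\mid2,2,2\mid3)$, which contains No.~2. They
turn No.~5 into No.~14, or into a configuration with two letters
$i\prec\alpha$, which contains No.~1.

For No.~15, let $f_1<f_2<f_3$ be the selected steps of $V^0$, and let
$j_1,j_2$ be the first letters of those of $V^1$. We have
$f_2\prec j_1$, $f_3\not\prec j_1$ and $f_3\prec j_2$, so
$f_3\le\omega\le j_1<j_2$. If $f_3<j_1$, we obtain No.~15, No.~16, or a
configuration beginning with $(1,2\mid2)$ that contains No.~1. If
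$f_3=j_1$, then this letter is used twice, and $f_1,f_2,j_1,j_2$ realize
$(2,2\mid2\mid2)$. Together with three of the selected steps of $V^{-1}$
this gives the reverse of No.~9, or No.~10.
\end{proof}

Now fix $y$ satisfying (b) and (c), and let $A$ be its stabilizer in
$P_0$. Define the $A$-module
\[
\Lambda=\frg_4/[y^3,\frp_1],\qquad\text{where }\frg_4=\Hom(V^2,V^{-2}).
\]

\begin{lem}\label{L:higher}
The number of $P$-orbits that meet $y+\frg_2+\frg_3+\frg_4$ is at most
the number of $A$-orbits in $\Lambda$.
\end{lem}

\begin{proof}
By (a), $\frp$ contains $\Hom(V^1,V^0)$, $\Hom(V^0,V^{-1})$, $\frg_2$
and $\frg_3$. Let $u\in\frp_s$ with $s\ge1$. Conjugation by $1+u$ adds
$[u,y]$ to the component in $\frg_{s+1}$, and does not change the
earlier components. By (b) we have $[y,\frg_2]=\frg_3$ and
$[y,\frg_3]=\frg_4$. Indeed, $[y,u]=yu$ if $u$ has source $V^2$, and
$[y,u]=-uy$ if $u$ has target $V^{-2}$. So the $P$-orbit depends only on
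the $A$-orbit of the $\frg_2$-component modulo $[y,\frp_1]$.

Consider the $A$-equivariant map $\mu:\frg_2\to\frg_4$ given by
$\mu(z)=y^2z+yzy+zy^2$. It satisfies $\mu([y,u])=[y^3,u]$. We show that
$\ker\mu\sub[y,\frp_1]$; then $\mu$ embeds $\frg_2/[y,\frp_1]$ in
$\Lambda$.

For $u\in\Hom(V^1,V^0)\oplus\Hom(V^0,V^{-1})$ we have $\mu([y,u])=0$. By
(b), subtracting such a commutator moves a given $z\in\ker\mu$ into
$\Hom(V^1,V^{-1})$. Then $yzy=0$, so $z=z'+z''$ in this space, with
$z'y=0$ and $yz''=0$. Using (b) again, write $z'=yu'$ with
$u':V^1\to V^0$ and $u'y=0$, and write $z''=u''y$ with
$u'':V^0\to V^{-1}$ and $yu''=0$. Then $z=[y,u'-u'']$.
\end{proof}

The next lemma completes the proof of (2).

\begin{lem}\label{L:link}
The group $A$ has finitely many orbits on $\Lambda$.
\end{lem}

\begin{proof}
We may assume that $\Lambda\ne0$. Then $0\ne yV^2\sub V^1\cap F_\omega$,
so (c) gives $\alpha+1\prec\omega$. If $c\ge2$, then $a\ge2$, and
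$1,2\mid\alpha,\alpha+1,\omega\mid t-1,t$ gives No.~1. Hence $c=1$ and
$V^2\sub V_t$.

In the space $E=V^0$ put
\begin{gather*}
E_i=E\cap F_i,\qquad G_i=E\cap y^{-1}F_i,\qquad K_i=E\cap y^{-2}F_i,\\
S=y^2V^2,\qquad H_j=y(V^1\cap F_j),\qquad H=H_t.
\end{gather*}
These subspaces form three flags
\begin{gather*}
E_\alpha\sub\dots\sub E_\omega=E,\qquad
S\sub H_\omega\sub\dots\sub H_t\sub E,\\
G_0\sub\dots\sub G_{\alpha-1}\sub K_0\sub\dots\sub K_a=E,
\end{gather*}
and $E_\alpha\sub K_0$. By (b), we may regard $V^2,V^1$ as subspaces of
$E$ and $V^{-1},V^{-2}$ as quotients. This identifies $A$ with the
stabilizer of the three flags in $\GL(E)$.

Let $T=E/(H+K_0)$, let $T_i$ be the image of $K_i$ in $T$, and let
$S_i=S\cap G_i$. The space $[y^3,\frp_1]$ is spanned by the maps $y^3u$
with $u:V^2\to V^1$ arbitrary, and the maps $uy^3$ with
$u:V^{-1}\to V^{-2}$ preserving $F$. Therefore
\begin{equation}\label{e:Lambda}
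\Lambda=\Hom(S,T)\big/\{\lambda\mid\lambda(S_i)\sub T_i
\text{ for }0\le i<a\}.
\end{equation}

\emph{Case 1: $a=1$.} Here $\Lambda=\Hom(S_0,T)$. Every proper member of
the second and third flags lies between $S_0$ and $H+K_0$. Take a basis
of $E$ adapted to the first flag and to $S_0\sub H+K_0$, ordered
according to the first flag. Triangular changes of the basis vectors in
$S_0$ belong to $A$. So do triangular changes of the basis vectors
outside $H+K_0$. Thus $A$ induces at least a product of Borel subgroups
of $\GL(S_0)$ and $\GL(T)$, and there are finitely many orbits.

\smallskip

From now on $a\ge2$. As No.~1 is excluded, $\alpha+2\not\prec t-1$.
Together with (c) this gives
\begin{equation}\label{e:S}
S\sub H_{t-1}\sub E_{\alpha+1},\qquad S\cap E_\alpha=0,\qquad
\dim S\le\min(d_{\alpha+1},d_\omega,d_t).
\end{equation}

\emph{Case 2: $d_t=1$.} Then $\dim S=1$ and $H=H_{t-1}$. Take a basis of
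$E/K_0$ adapted to the images of $H\sub E_{\alpha+1}\sub\dots\sub E$ and
of the $K_i$. Lift each basis vector outside the image of $H$ to the
smallest possible $E_i$. The lifts span a complement of $H+K_0$.
Rescaling them, and fixing $H+K_0$ pointwise, preserves all three flags.
So $A$ induces all diagonal matrices on $\Hom(S,T)\cong T$, and there
are finitely many orbits.

\smallskip

In the remaining cases $d_t\ge2$. We first split off a part of $E$. If
$\omega=\alpha+2$, put $L_1=L_2=E_{\alpha+1}$. If $\omega\ge\alpha+3$,
put $L_1=E_{\omega-2}$ and $L_2=E_{\omega-1}$. In the latter situation
$a=2$ and $\alpha\not\prec\omega-3$, for otherwise one of
\[
1,2,3\mid\alpha,\dots,\alpha+3\mid t\qquad\text{and}\qquad
1,2,\alpha\mid\omega-3,\dots,\omega\mid t
\]
would give No.~2. In particular $E_{\omega-3}\sub K_0$ in that
situation. Consider the system of subspaces
\begin{equation}\label{e:coarse}
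(E;\ L_1\sub L_2;\ H;\ K_0\sub\dots\sub K_{a-1}).
\end{equation}
Every member of our three flags that is omitted from it lies in $K_0$ or
in $L_1\cap H$.

The system \eqref{e:coarse} is a representation of a Dynkin quiver, of
type $\mathsf D_{a+3}$ if $\omega=\alpha+2$ and of type $\mathsf E_6$
otherwise. By Gabriel's theorem \cite{Ga}, its indecomposable summands
correspond to positive roots and have dense orbits. So a summand that
contributes to $T$ is of one of the following kinds:
\begin{itemize}
\item dimension $1$, with $H=K_0=0$;
\item dimension $2$, with three distinct lines, one from each chain, and
$K_0=0$;
\item dimension $3$, in type $\mathsf E_6$ only, with complete flags
$L_1\subset L_2$ and $K_0\subset K_1$ and a line $H$, all in general
position.
\end{itemize}
Each of these contributes one dimension to $T$.

There is at most one summand of the third kind. Indeed, two of them
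would give $d_1,d_2\ge2$, $d_\alpha\ge\dim E/K_0\ge4$ and
$d_{\omega-1},d_\omega\ge2$, as well as
\[
d_{\omega-2}\ge\dim L_1/(L_1\cap K_0)\ge2,\qquad
d_t\ge\dim S+\dim H/(L_1\cap H)\ge3.
\]
Also $\alpha\prec\omega-2$, because $L_1\not\sub K_0$. So
$1,2\mid\alpha\mid\omega-2,\omega-1,\omega\mid t$ would give No.~11.

Write $E=E'\oplus E''$, where $E''$ collects the summands of the first
two kinds and $E'$ all others. Both $K_0$ and $L_1\cap H$ lie in $E'$.
So this decomposition respects all three flags, and $S\sub E'$.
Accordingly $T=T'\oplus T''$, where $\dim T'\le1$, and $T'=0$ if
$a\ge3$.

\smallskip

\emph{Case 3: $d_t\ge2$ and $a\ge3$.} If $\dim S=1$, then rescaling the
summands of $E''$ already leaves finitely many orbits on $\Hom(S,T)$.
Let $\dim S\ge2$. Then $d_\alpha=1$, since otherwise, by \eqref{e:S},
the indices $1,2,3\mid\alpha,\alpha+1\mid\omega\mid t$ would give the
reverse of No.~9. As $T\ne0$, the space $V_\alpha$ lies in $V^{-1}$.
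Hence $\dim T=1$ and $E_\alpha=0$. Now $S$ lies in every nonzero member
of the first two flags. Take a basis adapted to $S$ and to the third
flag. Rescaling the basis vectors in $S$ gives elements of $A$ that act
trivially on $T$. They have finitely many orbits on
$\Hom(S,T)\cong S^*$.

\smallskip

\emph{Case 4: $d_t\ge2$ and $a=2$.} For each member $J$ of the second
flag put $S(J)=S_1\cap(G_0+(E_\alpha\cap J))$. This gives an $A$-stable
flag
\begin{equation}\label{e:flag}
0\sub S_0=S(S)\sub S(H_\omega)\sub\dots\sub S(E)\sub S_1.
\end{equation}
We claim that each endomorphism of $S_1$ preserving \eqref{e:flag}
extends to an endomorphism of $E$ that preserves the three flags and has
image in $G_1$. It suffices to treat maps $u\mapsto\phi_0(u)v$, where
$v$ lies in a member of \eqref{e:flag} and $\phi_0$ vanishes on the
preceding member. For the first step, extend $\phi_0$ to $E$ so that it
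vanishes on $E_\alpha$. For the last step, extend it so that it vanishes
on $G_0+E_\alpha$. In both cases \eqref{e:S} shows that the resulting
map is as required.

For the other steps, let $J^-\sub J^+$ be consecutive members of the
second flag, with $v\in S(J^+)$ and $\phi_0(S(J^-))=0$. Write $v=v'+v''$
with $v'\in E_\alpha\cap J^+$ and $v''\in G_0$. Both $v'$ and $v''$ lie
in $E_{\alpha+1}\cap G_1\cap J^+$. Extend $\phi_0$ to $J^-$ so that it
vanishes on $(G_0\cap J^-)+(E_\alpha\cap J^-)$. Extend it further to $E$
in two ways, to $\phi'$ vanishing on $G_0$ and to $\phi''$ vanishing on
$E_\alpha$. The map $u\mapsto\phi'(u)v'+\phi''(u)v''$ sends $E_\alpha$
into $kv'$, $G_0$ into $kv''$, and $J^-$ into $kv$. So it preserves the
three flags, and the claim follows.

These extensions induce zero on $T$. By lifting units, we see that every
automorphism of the flag \eqref{e:flag} comes from an element of $A$
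that acts trivially on $T$.

By \eqref{e:Lambda}, an element of $\Lambda$ is a map
$\lambda:S_1\to T$, taken modulo $\Hom(S_1/S_0,T_1)$. Attach to it the
subspace $R=\lambda(S_0)$ and the flag in $T/(R+T_1)$ that is the image
of \eqref{e:flag}. Two elements with the same data are $A$-conjugate. To
see this, choose a complement $C$ of $S_0$ in $S_1$. Use $\GL(S_0)$ to
make the maps agree on $S_0$, and a flag automorphism of $C$ to make
them agree on $C$ modulo $R+T_1$. Then use $\Hom(C,S_0)$ to make them
agree on $C$ modulo $T_1$. It remains to show that the data form
finitely many orbits.

First consider $R$. Let $R_1=R\cap T''$, and let $R_2$ be the projection
of $R$ to $T''$. Since $\dim T'\le1$, these two spaces and $\dim R$
determine $R$ up to rescaling $E'$. The preimages of $R_1\sub R_2$ in
$E''$ extend $H\cap E''$ to a chain of three subspaces. Together with
the intersections of $E''$ with $L_1\sub L_2$ and with $K_1$, this is a
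representation of a quiver of type $\mathsf E_7$. By Gabriel's theorem,
the pairs $(R_1,R_2)$ form finitely many orbits under the automorphism
group $\Aut(E'')$ of the summand $E''$. So $R$ lies in one of finitely
many $A$-orbits.

Finally, fix $R$ and let $N\supseteq H+K_1$ be the preimage of $R+T_1$
in $E$. Take a basis adapted to $N$ and to the first flag. Triangular
changes of the basis vectors outside $N$ belong to $A$ and fix $R$. They
induce a Borel subgroup of $\GL(E/N)$, which has finitely many orbits on
flags.
\end{proof}

\subsection*{Proof of (3)}
Suppose that $(\bd,\prec)$ contains an infinite configuration
$(\bd',\prec')$, with ideal $\frn'\sub\End(V')$. Embed $V'_i$ in
$V_{\iota(i)}$ and choose complements in the blocks. Then
$x\mapsto x\oplus0$ maps $\frn'$ into $\frn$. By the Krull--Schmidt
theorem for triples $(V,F,x)$, this map is injective on orbits. So (3)
follows from (1).

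\subsection*{Proof of Corollary \ref{C}}
If $\frn=\frq_u$, then $i\prec j$ and $i<l<j$ imply $i\prec l$ or
$l\prec j$. So in a copy of one of Nos.\ 12--16, each further relation
forces an additional bar.

In Nos.\ 12--14, a bar after the first or second entry gives No.~7. A
bar after the third entry gives No.~2 in the case of Nos.\ 12 and 13,
and No.~1 in the case of No.~14. In Nos.\ 15 and 16, the last five
entries acquire the bars of $(2,2,1\mid1,2)$ or of
$(2,2\mid1,1\mid2)$, giving No.~1 or No.~7. This proves (1). Part (2)
follows because each of Nos.\ 7--11 has at least three bars. Part (3)
holds because Nos.\ 1 and 7 are the only entries with all $d_i=1$.

\appendix

\section{Matrix problems over posets}

Here we prove Proposition \ref{P:three}. Vectors are nonnegative and
integral, and are compared coordinatewise. We write $|\bz|$ for the sum
of the coordinates and $e_i$ for the basis vectors. The bracket
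$[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

For a quadratic form $\chi$, put
$(\bu,\bw)=\chi(\bu+\bw)-\chi(\bu)-\chi(\bw)$. Call $\bz\ne0$
\emph{minimal} if $\chi(\bz)\le0$ and $\chi$ is positive on all smaller
nonzero vectors. The following observation is standard.

\begin{lem}\label{L:rad}
Let $\chi$ be integral, with $\chi(e_i)=1$ and $(e_i,e_j)\ge-1$ for all
$i,j$. If $\bz$ is minimal, then $(\bz,e_i)=0$ for all $i$ in the
support of $\bz$.
\end{lem}

\begin{proof}
We have $|\bz|\ge3$. For $i$ in the support, $\chi(\bz-e_i)\ge1$ gives
$(\bz,e_i)\le\chi(\bz)\le0$. Summing with weights $z_i$ gives
$2\chi(\bz)\le|\bz|\chi(\bz)$. So $\chi(\bz)=0$, and all these
inequalities are equalities.
\end{proof}

Let $X$ be a finite poset and $\ell:X\to\{0,\dots,m\}$ an
order-preserving map. Consider matrices with column blocks of sizes
$c_p$ ($p\in X$) and row blocks of sizes $r_1,\dots,r_m$, in which the
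$(i,p)$ block is zero for $i>\ell(p)$. We allow invertible operations
within each row block and each column block. We may also add multiples
of columns of $p$ to columns of $p'>p$, and multiples of rows of $j$ to
rows of $i<j$. Call this the problem $(X,\ell)$. Its quadratic form is
\[
\chi=\sum_{p\le p'}c_pc_{p'}+\sum_{i\le j}r_ir_j
-\sum_{i\le\ell(p)}c_pr_i .
\]
For $m=1$ and $\ell=1$, these matrices are the usual representations of
$X$.

Kleiner's five critical posets \cite{Kl} are as follows. Four are
disjoint unions of chains, with sizes $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$
and $(1,2,5)$. The fifth is the disjoint union of $p_1<p_2>p_3<p_4$ and
a chain of four elements. Their \emph{critical vectors}, with $r_1$
written first, are
\begin{gather*}
(2;1;1;1;1),\qquad(3;1,1;1,1;1,1),\qquad(4;2;1,1,1;1,1,1),\\
(6;3;2,2;1,1,1,1,1),\qquad(5;2,1,1,2;1,1,1,1).
\end{gather*}
Each of them is orthogonal to all basis vectors in its support.

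\begin{thm}[{Drozd--Kubichka \cite[Thm.~1.6]{DK}}]\label{T:DK}
Let $m=1$ and $\ell=1$. For a dimension vector $\bd$ the following are
equivalent:
\begin{enumerate}
\item there are finitely many orbits in dimension $\bd$;
\item $\chi(\bz)>0$ whenever $0\ne\bz\le\bd$;
\item no critical vector $\bw$ of a full subposet of $X$ satisfies
$\bw\le\bd$.
\end{enumerate}
\end{thm}

We extend the implication (2)$\Rightarrow$(1) to all $m$, beginning with
the shape of the minimal vectors.

\begin{lem}\label{L:Kleiner}
If $\bz$ is minimal for $(X,\ell)$, then its support in $X$ is
isomorphic to a full subposet of a critical poset. In particular, the
elements of this support that lie strictly above a given one either form
a chain or are two in number.
\end{lem}

\begin{proof}
Delete the row and column blocks outside the support. By Lemma
\ref{L:rad}, $\bz$ lies in the radical of $\chi$, which forces
$\ell\ge1$. Suppose that three pairwise incomparable elements have
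$\ell\ge2$. One column from each, with one row from each of the first
two row blocks, gives a vector with $\chi=0$. This vector must be $\bz$,
and we are done. So assume that there are no such elements.

Let $\hat X$ be the union of $X$ and the chain $2<\dots<m$, where $p<i$
if $\ell(p)<i$. Consider the problem with one row block over $\hat X$.
Give $p\in X$ the coordinate $c_p$, give $i$ the coordinate $r_i$, and
give the row block the coordinate $r_1+\dots+r_m$. Expanding shows that
this invertible substitution $\bz\mapsto\hat\bz$ identifies the two
quadratic forms. So $\hat\bz$ is radical. By Theorem \ref{T:DK},
$\hat\bz=\hat\bw+\hat\bu$, with $\hat\bw$ critical and $\hat\bu\ge0$.

The support of $\hat\bw$ contains an antichain of size three. Hence it
contains an element $s$ that either lies in $\{2,\dots,m\}$ or has
$\ell(s)=1$. Such an element is comparable with all of $2,\dots,m$. We
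have $(\hat\bw,e_s)=(\hat\bu,e_s)=0$. So in each of these two vectors,
the row coordinate is at least the sum of the coordinates at
$2,\dots,m$. Undoing the substitution therefore gives nonnegative
vectors $\bw$ and $\bu$. Since $\chi(\bw)=0$, minimality yields
$\bz=\bw$. The last assertion is clear from the list of critical posets.
\end{proof}

\begin{prop}\label{P:poset}
If $\chi(\bz)>0$ whenever $0\ne\bz\le\bd$, then $(X,\ell)$ has finitely
many orbits in dimension $\bd$.
\end{prop}

\begin{proof}
We use induction on $m$, and may assume that $\ell\ge1$ and that all
coordinates of $\bd$ are positive. The case $m=1$ is Theorem \ref{T:DK}.
Let $m\ge2$. The subset $Y=\ell^{-1}(m)$ is closed upwards. It has no
antichain of size three, since that would give a vector $\bz\le\bd$ with
$\chi(\bz)=0$ as above. So $Y$ is a union of two chains.

Let $M$ be the last row block. For $p\in Y$, consider the span of the
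columns of $M$ with labels $\le p$. These spans form two flags, so they
have a common adapted basis. This brings $M$ to a direct sum of zero
rows, zero columns, matrices $(1)$, and matrices $(1\ 1)$ whose columns
have incomparable labels $p,q\in Y$. There are finitely many such normal
forms; fix one. Since rows of $M$ may be added to all other rows, only
the restriction of the other rows to $\ker M$ matters.

Let $X'$ consist of the singletons of $X$ and the incomparable pairs in
$Y$. Put $\sigma\le\pi$ if every element of $\sigma$ is $\le$ some
element of $\pi$. Put $\ell'(\{p\})=\min(\ell(p),m-1)$, and $\ell'=m-1$
on pairs. The space $\ker M$ has a basis labelled by $X'$, with one
vector for each zero column and one for each summand $(1\ 1)$. The
remaining rows, restricted to $\ker M$, form a matrix of $(X',\ell')$.

If two basis vectors have labels $\sigma\le\pi$, then an admissible
endomorphism of the column space sends the second to the first and kills
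all other summands of $M$. By lifting units, every column transformation
of $(X',\ell')$ is induced by an admissible automorphism that preserves
$\ker M$. Row operations within $M$ then restore $M$. So it suffices to
verify the hypothesis of the proposition for the form $\chi'$ of
$(X',\ell')$.

Define a linear map $\rho$ by $\rho(e_i)=e_i$ for the row blocks $i<m$,
and
\[
\rho(e_{\{p\}})=e_p,\qquad\rho(e_{\{p,q\}})=e_p+e_q+e_m.
\]
The new dimension vector $\bd'$ satisfies $\rho(\bd')\le\bd$. Suppose
that there is $\bz\ne0$ with $\chi'(\bz)\le0$ and $\rho(\bz)\le\bd$.
Choose it with $|\rho(\bz)|$ least. Then $\bz$ is minimal. Let $Z$ be
its support in $X'$. We claim that
\begin{equation}\label{e:nolower}
\text{there are no $\sigma$ and $\pi=\{p,q\}$ in $Z$, with $p\ne q$,
such that $\sigma\le\{p\}$ and $\sigma\le\{q\}$.}
\end{equation}
Assume the contrary. Suppose that $Z$ has an element that is
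$\ge\{p\}$ but not $\ge\{q\}$, and also one with $p$ and $q$
interchanged. These two are incomparable, and together with $\pi$ they
give three elements strictly above $\sigma$. This contradicts Lemma
\ref{L:Kleiner}. So we may assume that every element of $Z$ that is
$\ge\{p\}$ is $\ge\pi$. Then $\{p\}\notin Z$, and every element of $Z$
comparable with $\{p\}$ is comparable with $\pi$. Moving the coordinate
of $\bz$ at $\pi$ to $\{p\}$ does not increase $\chi'$, and it decreases
$\rho(\bz)$. This contradiction proves \eqref{e:nolower}.

We now compare the coefficients of $\chi\circ\rho$ and $\chi'$ on the
support of $\bz$. The square terms agree, as do the terms that involve a
row block or two singletons. For a pair $\{p,q\}$ and a singleton
$\{s\}$, the coefficient in $\chi\circ\rho$ minus that in $\chi'$ is
\[
[s\le p\text{ and }s\le q]+[s\ge p\text{ or }s\ge q]-[s\in Y].
\]
This is at most $0$ by \eqref{e:nolower}.

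For two distinct pairs $\sigma,\pi$, the coefficient in $\chi\circ\rho$
is $\nu-2$, where
$\nu=\sum_{s\in\sigma,\,p\in\pi}([s\le p]+[p\le s])$. Since $\sigma$ and
$\pi$ are antichains, $\nu\le4$, and $\nu\ge3$ implies that they are
comparable in $X'$. If $\nu=4$, then both elements of one pair lie below
both elements of the other, which \eqref{e:nolower} excludes. So this
coefficient is also at most the one in $\chi'$. We obtain
$\chi(\rho(\bz))\le\chi'(\bz)\le0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:three}]
Write $\gamma_g,\varphi_f,\eta_h$ for dimensions of steps, and put
\[
\chi_3=\sum_{g\le g'}\gamma_g\gamma_{g'}
+\sum_{f\le f'}\varphi_f\varphi_{f'}+\sum_{h\le h'}\eta_h\eta_{h'}
-\sum_{g\prec f}\gamma_g\varphi_f-\sum_{f\prec h}\varphi_f\eta_h .
\]
We first find a nonzero vector with $\chi_3\le0$ below the given
dimension vector.

Bring $U^1\to U^0$ to a partial permutation matrix. For one such matrix,
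infinitely many orbits remain. Label a basis vector in step $f$ of $U^0$
by $(f,h)$ if it is the image of a basis vector in step $h$, and by
$(f,\infty)$ if it is not an image. Let $X$ be the set of labels with
the product order, and let $\ell(f,h)=\#\{g\mid g\prec f\}$. The
stabilizer of the fixed map induces all the operations of $(X,\ell)$ on
the map $U^0\to U^{-1}$. By Proposition \ref{P:poset}, some nonzero
vector $(c_{fh},\gamma_g)$ below the dimension vector has $\chi\le0$.

Put $\varphi_f=\sum_hc_{fh}$, and $\eta_h=\sum_fc_{fh}$ for
$h\ne\infty$. Then
\[
\chi_3-\chi=\sum c_{fh}c_{f'h'}
\big([f\le f'\text{ or }h\le h']-[f\prec h']\big),
\]
summed over ordered pairs of labels with $h'\ne\infty$. Each term is at
most $0$, because either of $f\le f'\prec h'$ and $f\prec h\le h'$
implies $f\prec h'$. So $\chi_3\le0$.

It remains to examine a minimal vector $(\gamma,\varphi,\eta)$ for
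$\chi_3$. Discard the steps outside its support. Let the remaining steps
of $U^{-1}$ and $U^1$ be $g_1<\dots<g_a$ and $h_1<\dots<h_c$, with
dimensions $\gamma_1,\dots,\gamma_a$ and $\eta_1,\dots,\eta_c$. Let $b$
be the number of steps $f$, and put $N=|\varphi|$. Lemma \ref{L:rad}
gives
\[
\gamma_g+|\gamma|=\sum_{f:\,g\prec f}\varphi_f,\qquad
\eta_h+|\eta|=\sum_{f:\,f\prec h}\varphi_f,\qquad
\varphi_f+N=\sum_{g:\,g\prec f}\gamma_g+\sum_{h:\,f\prec h}\eta_h .
\]
The first two equations show that $N>|\gamma|$ and $N>|\eta|$. The third
then shows that $a,c\ge1$, and that $g_1\prec f\prec h_c$ for every $f$.
Put $s=\gamma_1$, $r=\eta_c$ and $p=N-r-s$. Then
$N=|\gamma|+s=|\eta|+r$, and
\begin{equation}\label{e:def}
\gamma_g=s-\sum_{f:\,g\not\prec f}\varphi_f,\qquad
\eta_h=r-\sum_{f:\,f\not\prec h}\varphi_f,\qquad
\varphi_f=p-\sum_{g:\,g\not\prec f}\gamma_g
-\sum_{h:\,f\not\prec h}\eta_h .
\end{equation}

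If all the relations $g\prec f\prec h$ hold, then
$N=(a+1)s=bp=(c+1)r$. Hence $\frac1{a+1}+\frac1b+\frac1{c+1}=1$, and
$(a+1,b,c+1)$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Our
vector is then a multiple of one of Nos.\ 1--6 or its reverse.

Now assume that none of Nos.\ 1--6 or their reverses occurs. Put
$D=\{f\mid g_a\not\prec f\}$ and $D'=\{f\mid f\not\prec h_1\}$. By
symmetry we may assume that $D\ne\emptyset$, so $a\ge2$. By
\eqref{e:def}, the sums of $\varphi$ over $D$ and $D'$ are $s-\gamma_a$
and $r-\eta_1$. These total less than $N$, so the initial segment $D$
and the final segment $D'$ are disjoint. On the set $C$ of the remaining
steps $f$ we have $\varphi_f=p$. Therefore
\begin{equation}\label{e:C}
(|C|-1)p=\gamma_a+\eta_1,\qquad\text{and in particular }|C|\ge2.
\end{equation}

Suppose that $c=1$. Then $N=2r$ and $r=p+s\ge2$. Consequently
\[
(|C|-2)p=\gamma_a+s,\qquad\gamma_2+\dots+\gamma_a=2p,
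\]
and $|C|\ge3$. Take $f\in D$. By \eqref{e:def}, the $\gamma_g$ with
$g\not\prec f$ sum to less than $p$. So $g_2\prec f$ and $a\ge3$. As
No.~2 does not occur, $|C|=3$ and $g_3\not\prec f$. But then
$\gamma_2\le s<p$ and $\gamma_3+\dots+\gamma_a<p$, a contradiction.

So $c\ge2$. As No.~1 does not occur, $|C|=2$ and $g_2\not\prec f$ for
all $f\in D$. By \eqref{e:def}, the numbers $\gamma_2,\dots,\gamma_a$
have a common value $u$. Likewise $\varphi$ has the constant value
$v=p-(a-1)u$ on $D$, and $s=u+|D|v$. From $p+r+s=N=2s+(a-1)u$ we get
\[
s=r+v>r.
\]
If $D'$ were nonempty, the symmetric argument would give $r>s$. So $D'$
is empty and all $\eta_h$ equal $r$. Now \eqref{e:C} gives $p=u+r\ge2$,
and $N=(c+1)r$ gives $(c-2)r=u+v$. Thus $c\ge3$. As No.~3 does not
occur, $a=2$. Then $v=p-u=r$, and $2r=s=u+|D|r$ forces $|D|=1$ and
$u=r$. Finally $c=4$. The vector is $r\cdot(2,1;\,1,2,2;\,1,1,1,1)$, and
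the only missing relation is the one between $g_2$ and the first step
$f$. So the reverse of No.~15 occurs.
\end{proof}

\end{document}
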